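\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.72,hscale=0.7]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\title{On the well-posedness of degenerate quasilinear SPDEs
  in divergence form without structure conditions}
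\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We establish existence, uniqueness, $L^1$-contraction and stability
  with respect to the coefficients for
  $du+\div f(u)\,dt-\div\gamma(u,\nabla u)\,dt\ni\sigma(x,u)\,dW$ on
  the torus, with integrable initial data. Here $f$ is continuous and
  $\gamma(u,\cdot)$ is the subdifferential of a convex function that
  depends continuously on $u$. No growth, coercivity or symmetry is
  assumed. If $\sigma$ does not depend on $x$, no modulus of
  continuity in $u$ is required of the drift, and in this generality
  uniqueness appears to be new even without noise. Otherwise the
  modulus of the drift in $u$ has to be compatible with that of the
  noise in $x$. One argument covers conservation laws, degenerate
  parabolic-hyperbolic equations, doubly degenerate and flux-limited
  diffusions, and the $p(u)$-Laplacian.
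\end{abstract}

\section{Introduction and main result}
This paper deals with the quasilinear equation
\begin{equation}
  \label{eq:0}
  du+\div f(u)\,dt-\div\gamma(u,\nabla u)\,dt\ni\sigma(x,u)\,dW,
  \qquad u(0)=u_0,
\end{equation}
on the torus $\T^n=\R^n/\mathbb{Z}^n$. We make three standing
hypotheses.
\begin{itemize}
\item[(a)] The function $f:\R\to\R^n$ is continuous, and
  $\gamma(\xi,\cdot)=\partial k(\xi,\cdot)$, where
  $k:\R\times\R^n\to\R_+$ is continuous, convex in its second
  argument, and $k(\xi,0)=0$. The compact set $\gamma(\xi,0)$ depends
  continuously on $\xi$ for the Hausdorff distance $d_H$ (this is
  automatic if $k(\xi,\cdot)$ is differentiable at the origin).
\item[(b)] The stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$
  is complete and right-continuous, and carries a cylindrical Wiener
  process $W$ on a separable Hilbert space $H$.
\item[(c)] The function $\sigma:\T^n\times\R\to H$ is continuous,
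  $|\sigma(x,\xi)|\leq C(1+|\xi|)$, and for every $R>0$ one has
  $|\sigma(x,\xi)-\sigma(x,\zeta)|^2\leq C_R|\xi-\zeta|$ whenever
  $|\xi|,|\zeta|\leq R$.
\end{itemize}

If $f=0$ and $k$ does not depend on $\xi$, the drift is monotone in
$L^2$, and Hilbert space methods apply \cite{KR,Ras,GT}. In that case
Marinelli and Scarpa \cite{MS17,MS18} showed that polynomial growth is
not needed: it is enough that $k$ be superlinear and essentially
symmetric at infinity. When the flux depends on $u$ itself,
monotonicity in $L^2$ is lost and one needs an $L^1$ theory in the
spirit of Kruzhkov \cite{Kru}. Such a theory has been built one class
of equations at a time. For fluxes that are affine in the gradient we
refer to \cite{Car,CP} in the deterministic case, and to
\cite{FN,DV,CDK,DHV,GH,DGG} in the stochastic case. For fluxes that
are nonlinear in the gradient, the general uniqueness theorems known
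to us, with or without noise, assume growth of a fixed polynomial
order together with a \emph{structure condition}. This is a Lipschitz
or H\"older type bound on the dependence of $\gamma$ on $u$, weighted
by powers of the gradient (see \cite{AL,CW,ACM,VZ}). Already the
potential $k(\xi,p)=|p|^{r(\xi)}$ falls outside these results; see
\cite{ABO,CO} for the stationary problem.

Our aim is to show that convexity in the gradient and continuity in
$u$ are enough. The usual doubling of variables produces an error that
contains both gradients and a kernel of height $1/\delta$, where
$\delta$ is the scale at which values of the two solutions are
compared. Structure conditions serve to compensate for this factor. We
use Fenchel's inequality, level by level, in place of
monotonicity. The error is then linear in the gradient of one
solution, with a coefficient that depends on that solution only
through its value. The derivative can therefore be moved onto the
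spatial kernel, and the factor $1/\delta$ disappears.

Several ingredients are known. We work with the kinetic formulation of
\cite{LPT}, in the stochastic form of \cite{DV,DHV,GH}. The
dissipation is written in terms of $k$ and its conjugate, as in
\cite{BE,MS17}. The fact that $\int k(u,\nabla u)$ is a convex
functional of the subgraph of $u$ is familiar in the calculus of
variations \cite{ABD,BF}, and has been used there to exclude the
Lavrentiev gap \cite{Bou}.

\medskip

Some notation is needed to describe the solutions. We write
$\norm{\cdot}$ for the norm of $L^1=L^1(\T^n)$, and
$Q:=[0,T]\times\T^n\times\R$. The operators $\nabla$ and $\div$ act on
$x$ only. Set
\[
k^*(\xi,q):=\sup_p\bigl(q\cdot p-k(\xi,p)\bigr),\qquad
Z(\xi,s):=\{q\in\R^n:\,k^*(\xi,q)\leq s\},\quad s\geq0.
\]
One has $k^*\geq0$, $k^*(\xi,0)=0$, and
\begin{equation}
  \label{eq:q}
  |q|\leq k^*(\xi,q)+\max_{|p|=1}k(\xi,p),
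\end{equation}
so that $Z(\xi,s)$ is non-empty, convex and compact. With a process
$u$ we associate the function $\chi:=1_{\{\xi<u(t,x)\}}$ and the
measure $\nu:=\delta_{u(t,x)}(d\xi)\,dx\,dt=-\partial_\xi\chi$ on
$Q$. For a continuous $g:\R\to\R^n$ we put
$g\cdot\nabla\chi:=\div(g(\xi)\chi)$. If $u$ is a regular solution
with flux $\eta\in\gamma(u,\nabla u)$, then
$\nabla\chi=\nabla u\,\nu$, and It\^o's formula gives
\begin{equation}
  \label{eq:kin}
  \begin{gathered}
  d\chi=\div G\,dt+\partial_\xi S\,dt+\sigma\nu\,dW,\\
  G:=(\eta-f)\nu,\qquad
  S:=m-f\cdot\nabla\chi-\tfrac12|\sigma|^2\nu,
  \end{gathered}
\end{equation}
with $m=(\eta\cdot\nabla u)\nu=(k(u,\nabla u)+k^*(u,\eta))\nu$. We keep
\eqref{eq:kin} and replace $k(u,\nabla u)\nu$ by a measure that
dominates it, in a sense that does not require $\nabla u$ to exist.

\begin{definition}
  \label{def:sol}
  A \emph{kinetic solution} to \eqref{eq:0} is a triple $(u,\eta,\mu)$
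  such that:
  \begin{itemize}
  \item[(i)] $u$ is an adapted process with paths in $C([0,T];L^1)$
    and $u(0)=u_0$, $\eta$ is a progressively measurable
    $\R^n$-valued random field on $[0,T]\times\T^n$, $\mu$ is a
    positive random measure on $Q$, and
    $m:=\mu+k^*(u,\eta)\nu$ is a.s.\ finite on bounded sets;
  \item[(ii)] almost surely, for every $s\geq0$ and every continuous
    $q:\R\to\R^n$ with $q(\xi)\in Z(\xi,s)$ for all $\xi$, one has
    $q\cdot\nabla\chi\leq\mu+s\nu$ in the sense of distributions;
  \item[(iii)] for every smooth $\varphi:\T^n\times\R\to\R$ such that
    $\nabla\varphi$ and $\partial_\xi\varphi$ have compact support,
    setting $\Phi(x,\xi):=\int_0^\xi\varphi(x,r)\,dr$, one has, a.s.\
    for all $t\in[0,T]$,
    \begin{align*}
      \int\Phi(x,u(t))\,dx&=\int\Phi(x,u_0)\,dx
      -\ip{G}{\nabla\varphi}_t-\ip{S}{\partial_\xi\varphi}_t\\
      &\quad+\int_0^t\Bigl(\int\varphi(x,u)\sigma(x,u)\,dx\Bigr)\,dW.
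    \end{align*}
    Here $G$ and $S$ are as in \eqref{eq:kin}, and
    $\ip{\cdot}{\cdot}_t$ is the pairing over
    $[0,t]\times\T^n\times\R$.
  \end{itemize}
\end{definition}
By \eqref{eq:q}, the measure $\eta\nu$ is finite on bounded sets, so
all terms in (iii) make sense. If $k=0$, then $\eta=0$, condition (ii)
is void, and (iii) is the kinetic formulation of a conservation law.

When $\sigma$ depends on $x$ one more hypothesis is needed. Let
\begin{align*}
  \vartheta_R(\delta)&:=\sup\Bigl\{|f(\xi)-f(\zeta)|
   +\frac{d_H(Z(\xi,s),Z(\zeta,s))}{1+s}:\
   |\xi|,|\zeta|\leq R,\ |\xi-\zeta|\leq\delta,\ s\geq0\Bigr\},\\
  \varpi_R(\eps)&:=\sup\bigl\{|\sigma(x,\xi)-\sigma(y,\xi)|^2:\
   |x-y|\leq\eps,\ |\xi|\leq R\bigr\}.
\end{align*}
\begin{itemize}
\item[(d)] For every $R>0$,
  $\displaystyle\liminf_{\eps,\delta\to0}\Bigl(
  \frac{\vartheta_R(\delta)}{\eps}+\frac{\varpi_R(\eps)}{\delta}\Bigr)=0$.
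\end{itemize}
We shall see in Lemma~\ref{lm:Z} that (a) alone implies
$\vartheta_R(\delta)\to0$. Hence \emph{(d) always holds if $\sigma$
  does not depend on $x$}. It also always holds if $f=0$ and $k$ does
not depend on $\xi$. Other cases are given at the end of the paper.

Finally, we say that a sequence $(f_j,k_j,\sigma_j,u_{0,j})$
\emph{approximates} $(f,k,\sigma,u_0)$ if each $(f_j,k_j)$ satisfies
(a), the $\sigma_j$ are continuous with
$\sup_j|\sigma_j|\leq C(1+|\xi|)$, the three coefficients converge
uniformly on compact sets, and $u_{0,j}\to u_0$ in
$L^1(\Omega,\cF_0;L^1)$.

\begin{theorem}
  \label{thm:main}
  Assume {\rm(a)--(d)}, and let $u_0\in L^1(\Omega,\cF_0;L^1)$. Then
  \eqref{eq:0} has a kinetic solution $(u,\eta,\mu)$, and $u$ is
  unique. Furthermore:
  \begin{itemize}
  \item[\rm(1)] If $\tilde u$ is the solution with initial datum
    $\tilde u_0$, then, for every stopping time $\tau\leq T$,
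    \[
    \E\norm{(u(\tau)-\tilde u(\tau))^+}\leq\E\norm{(u_0-\tilde u_0)^+}.
    \]
  \item[\rm(2)] If $u_j$ are kinetic solutions whose data approximate
    $(f,k,\sigma,u_0)$, then $u_j\to u$ in probability in
    $C([0,T];L^1)$.
  \item[\rm(3)] If $k(\xi,p)/|p|\to\infty$ as $|p|\to\infty$ for each
    $\xi\in[a,b]$, then $(a\vee u)\wedge b$ belongs to
    $L^1(\Omega\times(0,T);W^{1,1}(\T^n))$, and
    \[
    \eta\in\gamma(u,\nabla u)\qquad\text{a.e.\ on }\{a<u<b\}.
    \]
  \end{itemize}
\end{theorem}

Assumption (a) is satisfied, for instance, by
\[
\tfrac12|\Sigma(\xi)p|^2,\qquad |\xi|^\alpha|p|^r,\qquad c(\xi)|p|,\qquad
|\xi|\sqrt{\xi^2+|p|^2}-\xi^2,\qquad |p|^{r(\xi)},\qquad e^{c(\xi)|p|^2}-1,
\]
where $\alpha\geq0$, $r\geq1$, and the matrix $\Sigma(\cdot)$ and the
functions $c(\cdot)\geq0$ and $r(\cdot)>1$ are merely continuous. In
each case an arbitrary continuous convection may be added. By (2),
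vanishing viscosity and every other locally uniform regularization
within our class select the same limit. By (3), the inclusion holds
pointwise, as in \cite{MS17}, wherever $k$ is superlinear.

The theorem does not contain all the results quoted above. Dirichlet
conditions and nonlocal diffusion coefficients are allowed in
\cite{MS17}, fluxes without a potential in \cite{CW,VZ}, and
discontinuous diffusivities in \cite{Car,CP}. None of these is treated
here.

\section{A priori estimates and comparison of solutions}
\label{sec:comp}
This section is devoted to the following comparison result, from which
uniqueness and convergence of approximations will both
follow. Assumptions (a)--(d) are in force.

\begin{proposition}
  \label{prop:comp}
  Let $u_j$ and $\tilde u_j$ be kinetic solutions whose data
  approximate $(f,k,\sigma,u_0)$ and $(f,k,\sigma,\tilde u_0)$,
  respectively. Then
  \[
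  \limsup_{j\to\infty}\,\sup_\tau\,
  \E\norm{(u_j(\tau)-\tilde u_j(\tau))^+}\leq\E\norm{(u_0-\tilde u_0)^+},
  \]
  where $\tau$ ranges over the stopping times bounded by $T$.
\end{proposition}

We write $N$ for constants that depend only on $n$, $T$, the growth
constant of the noise, and the mollifiers fixed below. Constants $N_R$
may also depend on $R$, on $f$, $k$, $\sigma$, and on a bound for the
initial data in $L^1(\Omega;L^1)$.

The first lemma shows that the sublevel sets of $k^*$ move
continuously, however fast $k$ grows.

\begin{lemma}
  \label{lm:Z}
  {\rm(i)} Under assumption {\rm(a)}, $\vartheta_R(\delta)\to0$ as
  $\delta\to0$, for every $R$.

  {\rm(ii)} Let $k_1$, $k_2$ be as in {\rm(a)}, and let
  $\lambda>0$. If $|k_1(\xi,p)-k_2(\xi,p)|\leq\lambda$ for a given
  $\xi$ and all $|p|\leq1/\lambda$, then every point of $Z_1(\xi,s)$
  is at distance at most $\lambda(s+\lambda)$ from
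  $Z_2(\xi,s+\lambda)$.
\end{lemma}
\begin{proof}
  For $e\in\R^n$ and $L>0$ set
  \[
  h(\xi,s,e):=\inf_{t>0}\frac{k(\xi,te)+s}{t},\qquad
  h^L(\xi,s,e):=\inf_{0<t\leq L}\frac{k(\xi,te)+s}{t}.
  \]
  The function $h(\xi,s,\cdot)$ is finite and sublinear, and
  $q\in Z(\xi,s)$ if and only if $q\cdot e\leq h(\xi,s,e)$ for all
  $e$. It is therefore the support function of $Z(\xi,s)$. Since
  $k(\xi,te)/t$ is increasing in $t$, one has
  \begin{equation}
    \label{eq:hL}
    h\leq h^L\leq h+s/L.
  \end{equation}
  The Hausdorff distance of two compact convex sets is the uniform
  distance of their support functions on the unit sphere. Hence
  \[
  d_H(Z(\xi,s),Z(\zeta,s))\leq\frac sL
  +\sup_{0<t\leq L,\,|e|=1}\frac{|k(\xi,te)-k(\zeta,te)|}{t}.
  \]
  As $t\downarrow0$, the quotient $k(\xi,te)/t$ decreases to the
  support function of $\gamma(\xi,0)$, which is continuous in
  $(\xi,e)$. By Dini's theorem the quotient is thus uniformly
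  continuous on $[-R,R]\times(0,L]\times\{|e|=1\}$. It follows that
  $\limsup_{\delta\to0}\vartheta_R(\delta)\leq1/L$ for every $L$,
  which is (i). To prove (ii), take $L=1/\lambda$ and $|e|=1$. By
  \eqref{eq:hL},
  \[
  h_1(\xi,s,e)\leq h_1^L(\xi,s,e)\leq h_2^L(\xi,s+\lambda,e)
  \leq h_2(\xi,s+\lambda,e)+\lambda(s+\lambda).\qedhere
  \]
\end{proof}

In particular, if $q:\R\to\R^n$ is continuous, so is the Euclidean
projection of $q(\xi)$ onto $Z(\xi,s)$. This projection is therefore
admissible in Definition~\ref{def:sol}(ii).

For $R\geq2$ let
\[
\Psi_R(\xi):=\sqrt{R^2+\xi^2}-R,\qquad
\kappa_R(u_0):=\E\int\Psi_R(u_0)\,dx+\frac1R,\qquad
Q_R:=Q\cap\{|\xi|\leq3R\}.
\]
By dominated convergence, $\kappa_R(u_0)\to0$ as $R\to\infty$.

\begin{lemma}
  \label{lm:apriori}
  Let $(u,\eta,\mu)$ be a kinetic solution for coefficients satisfying
  {\rm(a)} and the growth bound in {\rm(c)}. Then, for every stopping
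  time $\tau\leq T$,
  \[
  \E\int\Psi_R(u(\tau))\,dx+\frac1R\,\E\,(m+|\sigma|^2\nu)(Q_R)
  \leq N\kappa_R(u_0).
  \]
\end{lemma}
\begin{proof}
  One has $\Psi_R''=R^2(R^2+\xi^2)^{-3/2}\leq1/R$ and
  $\xi^2\Psi_R''\leq2\Psi_R$, hence
  \begin{equation}
    \label{eq:Psi}
    |\sigma|^2\Psi_R''\leq N(\Psi_R+1/R).
  \end{equation}
  Choose smooth convex functions $\Phi_l(\xi)$ with
  $\Phi_l(0)=\Phi_l'(0)=0$, such that $\Phi_l''$ has compact support
  and increases to $\Psi_R''$. If $\varphi=\Phi_l'$ is used in
  Definition~\ref{def:sol}(iii), the terms containing $f$ and $G$
  vanish. Let $\tau'$ be the minimum of $\tau$ and of the first time
  $\norm{u}$ exceeds a given level. We stop at $t\wedge\tau'$, take
  expectations, and let $l\to\infty$. By \eqref{eq:Psi},
  \begin{align*}
  &\E\int\Psi_R(u(t\wedge\tau'))\,dx+\E\ip{m}{\Psi_R''}_{t\wedge\tau'}\\
  &\hspace{3em}\leq N\kappa_R(u_0)
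  +N\int_0^t\E\int\Psi_R(u(t'\wedge\tau'))\,dx\,dt'.
  \end{align*}
  Gronwall's inequality and Fatou's lemma bound
  $\E\int\Psi_R(u(\tau))$ and $\E\ip{m}{\Psi_R''}_T$ by
  $N\kappa_R(u_0)$. By \eqref{eq:Psi} the same bound holds for
  $\E\ip{|\sigma|^2\nu}{\Psi_R''}_T$. It remains to note that
  $\Psi_R''\geq10^{-3/2}/R$ on $[-3R,3R]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
  \emph{Step 1: doubling of variables.} Fix $R\geq2$ and
  $\eps,\delta,\lambda\in(0,1)$. Take $j$ so large that the
  coefficients $f_j,k_j,\sigma_j$ and
  $\tilde f_j,\tilde k_j,\tilde\sigma_j$ of the two equations differ
  from $f,k,\sigma$ by at most $\lambda$ for $|\xi|\leq3R$ and
  $|p|\leq1/\lambda$. We drop the index $j$ from the solutions, and
  write $\vartheta:=\vartheta_{3R}(\delta)$,
  $\varpi:=\varpi_{3R}(\eps)$.

  Let $\alpha$ and $\beta$ be smooth even probability densities on
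  $\R^n$ and $\R$, supported in the open ball of radius $1/2$. Let
  $\alpha_\eps$, $\beta_\delta$ be their rescalings, and
  $\rho_\eps:=\alpha_\eps*\alpha_\eps$. We denote by $\sharp$ the
  convolution in $(x,\xi)$ with
  $\varrho(x,\xi):=\alpha_\eps(x)\beta_\delta(\xi)$, and set
  $X:=\chi^\sharp$, $\tilde X:=\tilde\chi^\sharp$. Then
  $0\leq X\leq1$ and $\partial_\xi X=-\nu^\sharp$. Since
  $0\leq\chi\leq1$, every continuous $g:\R\to\R^n$ satisfies
  \begin{equation}
    \label{eq:key}
    \bigl|(g\cdot\nabla\chi)^\sharp(x,\xi)\bigr|
    \leq\frac N\eps\,\sup_{|r-\xi|\leq\delta/2}|g(r)|.
  \end{equation}
  Note that $\delta$ enters \eqref{eq:key} only through the range of
  the supremum. We also record that
  \begin{equation}
    \label{eq:conv}
    \iint\varrho(x-y,\xi-r)\,\varrho(x-z,\xi-r')\,dx\,d\xi
    =\rho_\eps(y-z)\,\frac1\delta\,(\beta*\beta)\Bigl(\frac{r-r'}\delta\Bigr).
  \end{equation}

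  Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $[-R,R]$, supported
  in $[-2R,2R]$, with $|\psi'|\leq2/R$, and define
  \[
  \cD(t):=\iint\psi(\xi)\,X(1-\tilde X)\,dx\,d\xi.
  \]
  Taking $\varphi=\varrho(x-\cdot,\xi-\cdot)$ in
  Definition~\ref{def:sol}(iii) shows that, for each $(x,\xi)$, the
  process $X$ is a continuous real semimartingale with
  \[
  dX=\div G^\sharp\,dt+\partial_\xi S^\sharp\,dt+(\sigma_j\nu)^\sharp\,dW,
  \]
  and similarly for $\tilde X$. Here $m^\sharp\,dt$ stands for a
  measure in time. We apply It\^o's product rule, integrate against
  $\psi$ by the stochastic Fubini theorem, and integrate by parts in
  $x$ and $\xi$. This gives
  \begin{equation}
    \label{eq:D}
    \cD(t)=\cD(0)+M(t)+\int_0^t\!\!\iint
    \bigl(\psi\,(I_1+I_2+I_3)+\psi'I_4\bigr)\,dx\,d\xi\,dt',
  \end{equation}
  where $M$ is a stochastic integral with bounded integrand, and
  \begin{align*}
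    I_1&:=(\tilde\eta\tilde\nu)^\sharp\cdot\nabla X
      +(\eta\nu)^\sharp\cdot\nabla\tilde X
      -m^\sharp\tilde\nu^\sharp-\tilde m^\sharp\nu^\sharp,\\
    I_2&:=(f_j\cdot\nabla\chi)^\sharp\tilde\nu^\sharp
      -(\tilde f_j\tilde\nu)^\sharp\cdot\nabla X
      +(\tilde f_j\cdot\nabla\tilde\chi)^\sharp\nu^\sharp
      -(f_j\nu)^\sharp\cdot\nabla\tilde X,\\
    I_3&:=\tfrac12(|\sigma_j|^2\nu)^\sharp\tilde\nu^\sharp
      +\tfrac12(|\tilde\sigma_j|^2\tilde\nu)^\sharp\nu^\sharp
      -\bigl((\sigma_j\nu)^\sharp,(\tilde\sigma_j\tilde\nu)^\sharp\bigr)_H,\\
    I_4&:=X\tilde S^\sharp-(1-\tilde X)S^\sharp.
  \end{align*}
  All levels involved in these terms lie in $[-3R,3R]$.

  \smallskip
  \emph{Step 2: the diffusion term.} We argue pathwise. Split $\mu$
  into a part $\mu_t\,dt$ and a part that is singular with respect to
  time, and likewise $\tilde\mu$. The singular parts enter $I_1$ with
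  a negative sign and can be dropped. By separability and Lebesgue
  differentiation, for a.e.\ $t$ one has
  \begin{equation}
    \label{eq:iit}
    q\cdot\nabla\chi\leq\mu_t+s\nu\qquad\text{on }\T^n\times\R
  \end{equation}
  for all admissible pairs $(s,q)$, where $\chi$ and $\nu$ are taken
  at time $t$. The same holds for $\tilde u$. Fix such a $t$, and a
  point $(x,\xi)$ with $\psi(\xi)\neq0$.

  For a.e.\ $y\in\T^n$ the number
  $s(y):=\tilde k_j^*(\tilde u(y),\tilde\eta(y))$ is finite, and by
  its definition $\tilde\eta(y)\in\tilde Z_j(\tilde u(y),s(y))$. Let
  $q_y(r)$ be the projection of $\tilde\eta(y)$ onto
  $Z_j(r,s(y)+2\lambda)$. Suppose that $|\tilde u(y)-\xi|\leq\delta/2$
  and $|r-\xi|\leq\delta/2$. We pass from $\tilde k_j$ to $k$ by
  Lemma~\ref{lm:Z}(ii), then from the level $\tilde u(y)$ to the level
  $r$ by the definition of $\vartheta$, and then from $k$ to $k_j$ by
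  Lemma~\ref{lm:Z}(ii) again. We obtain
  \begin{equation}
    \label{eq:qy}
    |q_y(r)-\tilde\eta(y)|\leq N(\vartheta+\lambda)(1+s(y)).
  \end{equation}
  By \eqref{eq:iit}, the distribution
  \[
  \Lambda_y:=\mu_t+(s(y)+2\lambda)\nu-q_y\cdot\nabla\chi
  \]
  is a positive measure. Using \eqref{eq:key} with
  $g=\tilde\eta(y)-q_y$, we get
  \[
  \tilde\eta(y)\cdot\nabla X+\Lambda_y^\sharp
  \leq\mu_t^\sharp+(s(y)+2\lambda)\nu^\sharp
  +\frac N\eps(\vartheta+\lambda)(1+s(y))
  \]
  at the point $(x,\xi)$. Multiply by $\varrho(x-y,\xi-\tilde u(y))$
  and integrate in $y$. Setting
  \[
  J:=\int\varrho(x-y,\xi-\tilde u(y))\,\Lambda_y^\sharp(x,\xi)\,dy\geq0,
  \]
  and writing $\tilde k_j^*$ for $\tilde k_j^*(\tilde u,\tilde\eta)$,
  we find
  \[
  (\tilde\eta\tilde\nu)^\sharp\cdot\nabla X+J
  \leq\mu_t^\sharp\tilde\nu^\sharp+(\tilde k_j^*\tilde\nu)^\sharp\nu^\sharp
  +2\lambda\nu^\sharp\tilde\nu^\sharp
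  +\frac N\eps(\vartheta+\lambda)\bigl((1+\tilde k_j^*)\tilde\nu\bigr)^\sharp.
  \]
  Now add the inequality with the two solutions exchanged, discarding
  its term $J$. The first two terms on the right-hand sides add up to
  $m^\sharp\tilde\nu^\sharp+\tilde m^\sharp\nu^\sharp$. Moreover,
  $\iint\nu^\sharp\tilde\nu^\sharp\leq N/\delta$ by
  \eqref{eq:conv}. With $\cR(t):=\int_0^t\iint\psi J\geq0$, we
  conclude that
  \begin{equation}
    \label{eq:I1}
    \int_0^t\!\!\iint\psi I_1+\cR(t)\leq\frac{N\lambda}\delta
    +\frac N\eps(\vartheta+\lambda)\bigl(1+(m+\tilde m)(Q_R)\bigr).
  \end{equation}

  \smallskip
  \emph{Step 3: the other terms.} By \eqref{eq:key},
  \begin{equation}
    \label{eq:f}
    \begin{split}
    \bigl|(f_j\cdot\nabla\chi)^\sharp-f(\xi)\cdot\nabla X\bigr|
    &\leq N(\vartheta+\lambda)/\eps,\qquad |\nabla X|\leq N/\eps,\\
    \bigl|(f_j\nu)^\sharp-f(\xi)\nu^\sharp\bigr|
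    &\leq(\vartheta+\lambda)\nu^\sharp,
    \end{split}
  \end{equation}
  and likewise for $\tilde u$. The terms of $I_2$ containing $f(\xi)$
  cancel. Since $\iint\nu^\sharp=\iint\tilde\nu^\sharp=1$, it follows
  that $\iint\psi|I_2|\leq N(\vartheta+\lambda)/\eps$.

  Next, one has
  \[
  I_3=\frac12\iint\varrho(x-y,\xi-u(y))\,\varrho(x-z,\xi-\tilde u(z))\,
  \bigl|\sigma_j(y,u(y))-\tilde\sigma_j(z,\tilde u(z))\bigr|^2\,dy\,dz.
  \]
  Where the integrand and $\psi$ do not vanish, the square is at most
  $N(\lambda+\varpi)+N_R|u(y)-\tilde u(z)|$ by (c). Setting
  $w(r):=|r|(\beta*\beta)(r)$, we deduce from \eqref{eq:conv} that
  \[
  \iint\psi I_3\leq\frac N\delta(\varpi+\lambda)
  +N_R\iint\rho_\eps(y-z)\,w\Bigl(\frac{u(y)-\tilde u(z)}\delta\Bigr)\,dy\,dz.
  \]

  By \eqref{eq:f}, the part of $I_4$ containing $f_j$ and $\tilde f_j$
  equals $f(\xi)\cdot\nabla(X(1-\tilde X))$, up to an error bounded by
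  $N(\vartheta+\lambda)/\eps$. The main term has zero integral in $x$,
  and $\int|\psi'|\leq4$. Therefore
  \[
  \int_0^t\!\!\iint\psi'I_4\leq\frac N\eps(\vartheta+\lambda)
  +\frac2R\bigl(m+\tilde m+|\sigma_j|^2\nu+|\tilde\sigma_j|^2\tilde\nu\bigr)(Q_R).
  \]
  We insert these estimates and \eqref{eq:I1} in \eqref{eq:D}, and use
  Lemma~\ref{lm:apriori}. This yields a random variable $V\geq0$ such
  that, a.s.\ for all $t$,
  \begin{equation}
    \label{eq:path}
    \cD(t)+\cR(t)\leq\cD(0)+M(t)+V,
  \end{equation}
  and
  \[
  \E V\leq N\bigl(\kappa_R(u_{0,j})+\kappa_R(\tilde u_{0,j})\bigr)
  +N_R\Bigl(\frac{\vartheta+\lambda}\eps+\frac{\varpi+\lambda}\delta
  +\Gamma(\delta)\Bigr),
  \]
  where
  \[
  \Gamma(\delta):=\E\int_0^T\!\!\iint\rho_\eps(y-z)\,
  w\Bigl(\frac{u(t,y)-\tilde u(t,z)}\delta\Bigr)\,dy\,dz\,dt.
  \]

  \smallskip
  \emph{Step 4: conclusion.} For $v,\tilde v\in L^1$ let
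  \[
  d_\eps(v,\tilde v):=\iint\rho_\eps(y-z)\,(v(y)-\tilde v(z))^+\,dy\,dz.
  \]
  Without the factor $\psi$, the integral defining $\cD$ would differ
  from $d_\eps(u,\tilde u)$ by at most $\delta$. The contribution of
  $1-\psi$ is at most $\int_{\xi>R}X+\int_{\xi<-R}(1-\tilde X)$, and
  $(|r|-R/2)^+\leq N\Psi_R(r)$. Hence, at every time,
  \begin{equation}
    \label{eq:Dd}
    |\cD-d_\eps(u,\tilde u)|\leq\delta
    +N\int\bigl(\Psi_R(u)+\Psi_R(\tilde u)\bigr)\,dx.
  \end{equation}
  To control $\Gamma$ we average over dyadic scales, in the manner of
  Yamada and Watanabe \cite{YW}. Since $w(r)\leq N|r|1_{\{|r|\leq1\}}$,
  one has $\sum_{i\geq0}w(2^ir)\leq N$ for all $r$, and thus
  $\sum_{i\geq0}\Gamma(2^{-i}\delta)\leq N$.

  Evaluate \eqref{eq:path} at $\tau$, take expectations, and use
  \eqref{eq:Dd} and Lemma~\ref{lm:apriori}. Average the resulting
  inequalities over the scales $2^{-i}\delta$, $0\leq i<l$. Letting
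  $j\to\infty$ and then $\lambda\to0$, we obtain
  \begin{equation}
    \label{eq:deps}
    \limsup_{j\to\infty}\,\sup_\tau\,\E d_\eps(u_j(\tau),\tilde u_j(\tau))
    \leq\E d_\eps(u_0,\tilde u_0)+\cE,
  \end{equation}
  where
  \[
  \cE:=N\bigl(\kappa_R(u_0)+\kappa_R(\tilde u_0)\bigr)+2\delta
  +N_R\Bigl(\frac{\vartheta_{3R}(\delta)}\eps
  +\frac{2^l\varpi_{3R}(\eps)}\delta+\frac1l\Bigr).
  \]
  The quantity $\cE$ can be made arbitrarily small, with $R$
  arbitrarily large and $\eps$, $\delta$ arbitrarily small: choose
  first $R$, then $l$, and then $(\eps,\delta)$ by (d).

  Finally,
  $\norm{(v-\tilde v)^+}\leq d_\eps(v,\tilde v)+d_\eps(\tilde v,\tilde v)$.
  Applying \eqref{eq:deps} to the pairs $(u_j,\tilde u_j)$ and
  $(\tilde u_j,\tilde u_j)$, we bound the left-hand side in the
  statement by
  \[
  \E d_\eps(u_0,\tilde u_0)+\E d_\eps(\tilde u_0,\tilde u_0)+3\cE.
  \]
  As $\eps\to0$, the first term tends to $\E\norm{(u_0-\tilde u_0)^+}$
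  and the second to zero.
\end{proof}

\section{Solvability of a regularized equation}
\label{sec:reg}
We now construct approximating data for which solutions are provided
by the classical theory.

\begin{proposition}
  \label{prop:reg}
  There is a sequence of data approximating $(f,k,\sigma,u_0)$, for
  each term of which \eqref{eq:0} has a kinetic solution
  $(u_j,\eta_j,\mu_j)$.
\end{proposition}
\begin{proof}
  Let $\theta_j(r):=(-j\vee r)\wedge j$. Put $u_{0,j}:=\theta_j(u_0)$,
  and let $f_j$ and $\sigma_j(x,\cdot)$ be the convolutions of
  $f\circ\theta_j$ and $\sigma(x,\theta_j(\cdot))$ with
  $\beta_{1/j}$. They are globally Lipschitz in $\xi$. Next, set
  \[
  \hat k_j(r,p):=\sup_{|q|\leq j}\Bigl(q\cdot p-k^*(\theta_j(r),q)
  -\frac{|q|^2}{2j}\Bigr).
  \]
  This function is nonnegative and convex in $p$, and vanishes at
  $p=0$. It is the conjugate of a strongly convex function whose
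  domain lies in the ball of radius $j$. Its gradient in $p$ is
  therefore bounded by $j$ and is $j$-Lipschitz. If $|r|\leq j$ and
  $q\in\gamma(r,p)$ with $|q|\leq j$, then
  $k(r,p)-|q|^2/2j\leq\hat k_j(r,p)\leq k(r,p)$. Since $\gamma$ is
  locally bounded, $\hat k_j\to k$ locally uniformly. Define
  \[
  k_j(\xi,p):=\frac{|p|^2}{2j}+\int\beta_{1/j}(\xi-r)\,\hat k_j(r,p)\,dr,
  \qquad\gamma_j:=\nabla_pk_j.
  \]
  These data approximate $(f,k,\sigma,u_0)$.

  The map $\gamma_j$ is globally Lipschitz in $(\xi,p)$, and strongly
  monotone in $p$ with constant $1/j$. Hence
  \[
  \bigl(\gamma_j(\xi,p)-f_j(\xi)-\gamma_j(\zeta,p')+f_j(\zeta)\bigr)\cdot(p-p')
  \geq\frac1{2j}|p-p'|^2-C_j|\xi-\zeta|^2.
  \]
  In the triple $H^1\subset L^2\subset H^{-1}$, the drift is thus
  Lipschitz, and it is monotone and coercive up to a multiple of the
  squared $L^2$ norm. The diffusion coefficient is Lipschitz from
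  $L^2$ to the Hilbert--Schmidt operators. Under these conditions the
  theorem of Krylov and Rozovskii \cite{KR} (see also
  \cite[Chapter~4]{LR}) gives an adapted solution
  \[
  u_j\in L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H^1).
  \]
  Set $\eta_j:=\gamma_j(u_j,\nabla u_j)$ and
  $\mu_j:=k_j(u_j,\nabla u_j)\nu_j$, so that
  $m_j=(\eta_j\cdot\nabla u_j)\nu_j$. Since
  $\nabla\chi_j=\nabla u_j\,\nu_j$, condition (ii) of
  Definition~\ref{def:sol} is Fenchel's inequality. Condition (iii) is
  It\^o's formula for $\int\Phi(x,u_j)\,dx$. It is obtained as usual
  by mollifying the equation in $x$ (cf.\ \cite[Appendix~A]{DHV}). The
  mollification can be removed because $u_j$ takes values in $H^1$,
  the flux takes values in $L^2$, and $\varphi$ is bounded together
  with its first derivatives.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Assertion (1) is Proposition~\ref{prop:comp} for constant sequences of
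data, and it implies that $u$ is unique. If $v$ is a continuous
adapted $L^1$-valued process, stopping when $\norm{v}$ reaches $c>0$
shows that
\begin{equation}
  \label{eq:stop}
  \P\Bigl(\sup_{t\leq T}\norm{v(t)}\geq c\Bigr)
  \leq\frac1c\,\sup_\tau\,\E\norm{v(\tau)}.
\end{equation}
Assertion (2) thus follows from Proposition~\ref{prop:comp} as soon as
a solution is known to exist.

\medskip

\noindent\emph{Existence.} Let $(u_j,\eta_j,\mu_j)$ be as in
Proposition~\ref{prop:reg}. Any two subsequences of the data
approximate $(f,k,\sigma,u_0)$. By Proposition~\ref{prop:comp} and
\eqref{eq:stop}, the sequence $(u_j)$ is therefore Cauchy in
probability in $C([0,T];L^1)$. Along a subsequence it converges a.s.\
to a continuous adapted process $u$. In particular,
$\chi_j-\chi\to0$ in $L^1(Q)$ and $\nu_j\to\nu$ vaguely, almost
surely.

Consider the random measures $\mu_j$, $B_j:=k_j^*(u_j,\eta_j)\nu_j$
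and $F_j:=\eta_j\nu_j$. By Lemma~\ref{lm:apriori} and \eqref{eq:q},
their total variations on each $Q_R$ are bounded in $L^1(\Omega)$. We
use Koml\'os' theorem \cite{Kom}: a bounded sequence in $L^1(\Omega)$
has a subsequence all of whose further subsequences converge a.s.\ in
the Ces\`aro sense, to the same limit. Apply it to the total
variations on the sets $Q_R$, $R\in\mathbb{N}$, and to the integrals
of a countable dense family in $C_c(Q)$. A diagonal argument gives a
subsequence along which the Ces\`aro means of $(\mu_j,B_j,F_j)$
converge vaguely, a.s., to random measures $(\bar\mu,B,F)$. The same
holds along any further subsequence.

For every $p\in\R^n$, Fenchel's inequality gives
$p\cdot F_j\leq B_j+k_j(\xi,p)\nu_j$, hence
\[
p\cdot F\leq B+k(\xi,p)\nu.
\]
Since $p$ is arbitrary, the part of $F$ that is singular with respect
to $\nu$ vanishes. Thus $F=\eta\nu$ for a function $\eta(t,x)$, and
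taking the supremum over rational $p$ yields
$B\geq k^*(u,\eta)\nu$. The restriction of $F$ to the times in $[0,t)$
is $\cF_t$-measurable, so Lebesgue differentiation from the left in
time gives a progressively measurable version of $\eta$. We set
\[
\mu:=\bar\mu+B-k^*(u,\eta)\nu\geq\bar\mu.
\]
Then condition (i) of Definition~\ref{def:sol} holds, and
$m=\bar\mu+B$ is the Ces\`aro limit of $(m_j)$.

To check (ii), let $(s,q)$ be admissible, let $\phi\geq0$ be a test
function, and let $\lambda>0$. Let $q_j(\xi)$ be the projection of
$q(\xi)$ onto $Z_j(\xi,s+\lambda)$. By Lemma~\ref{lm:Z}(ii),
$|q_j-q|\leq\lambda(s+\lambda)$ on the support of $\phi$ for large
$j$. In the inequality
\[
-\int_Q\chi_j\,q_j\cdot\nabla\phi\leq\ip{\mu_j+(s+\lambda)\nu_j}{\phi}_T
\]
we take Ces\`aro means, let $j\to\infty$, and then let
$\lambda\to0$. This gives
$q\cdot\nabla\chi\leq\bar\mu+s\nu\leq\mu+s\nu$.

To check (iii), fix $\varphi$. Almost surely, the set
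$\{u_j(t):j\in\mathbb{N},\,t\leq T\}$ is relatively compact in $L^1$,
hence uniformly integrable. Therefore
$\int\varphi(x,u_j)\sigma_j(x,u_j)\,dx$ converges in $H$, uniformly in
$t$, and the stochastic integrals converge uniformly in
probability. Along a further subsequence, all terms in (iii) that do
not contain $F_j$ or $m_j$ converge a.s., uniformly in $t$. Taking
Ces\`aro means, we obtain (iii) for $t=T$, and for every $t$ such that
$\{t\}\times\T^n\times\R$ is a null set for $m$. By right-continuity
it holds for all $t$. Thus $(u,\eta,\mu)$ is a kinetic solution.

\medskip

\noindent\emph{Proof of} (3). The quotient $k(\xi,te)/t$ increases to
$+\infty$ as $t\to\infty$, and by Dini's theorem it does so uniformly
for $\xi\in[a,b]$ and $|e|=1$. Hence $k^*$ is finite and continuous on
$[a,b]\times\R^n$. Fix $(\omega,t)$ such that \eqref{eq:iit} holds,
and let $q_0\in\R^n$, $s\geq0$. Using the projection of $q_0$ onto
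$Z(\xi,s)$ in \eqref{eq:iit}, we get
\begin{equation}
  \label{eq:q0}
  q_0\cdot\nabla\chi\leq\mu_t+s\nu\qquad\text{on }
  \T^n\times\{\xi\in(a,b):\,k^*(\xi,q_0)<s\}.
\end{equation}
Let $q_0$ be $\pm L$ times a coordinate vector, and take $s$
large. Then \eqref{eq:q0} shows that $\nabla\chi$ is a finite measure
on $\T^n\times(a,b)$. Since $L$ is arbitrary, it is absolutely
continuous with respect to $\nu$, say $\nabla\chi=v\nu$. As
$(a\vee u)\wedge b=a+\int_a^b\chi\,d\xi$, this truncation belongs to
$W^{1,1}$, with gradient $v1_{\{a<u<b\}}$. Its integrability over
$\Omega\times(0,T)$ follows from \eqref{eq:q0} and
Lemma~\ref{lm:apriori}. We write $\nabla u$ for $v$. Letting $q_0$ and
$s$ range over the rationals in \eqref{eq:q0}, we also obtain
\begin{equation}
  \label{eq:muk}
  \mu_t\geq k(u,\nabla u)\,\nu\qquad\text{on }\T^n\times(a,b).
\end{equation}

Suppose that $\eta\notin\gamma(u,\nabla u)$ on a subset of
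$\{a<u<b\}$ of positive measure. On this subset
$k(u,\nabla u)+k^*(u,\eta)-\eta\cdot\nabla u>0$. We can thus find
$c>0$ and a set $A\subset\{a<u<b\}$ of positive measure on which
$(u,\nabla u,\eta,k^*(u,\eta))$ stays in a ball so small that
\begin{equation}
  \label{eq:A}
  k(u(z),\nabla u(z))+k^*(u(y),\eta(y))-\eta(y)\cdot\nabla u(z)\geq2c
\end{equation}
whenever $y$ and $z$ belong to the same section $A_{\omega,t}$ of $A$.

We now return to the proof of Proposition~\ref{prop:comp}, with both
solutions equal to $(u,\eta,\mu)$ and $R\geq|a|+|b|+2$. The
coefficients are not perturbed, so we may take $\lambda=0$. By
\eqref{eq:muk}, on $\T^n\times(a,b)$ the positive measure $\Lambda_y$
dominates
\[
\bigl(k(u,\nabla u)+s(y)-q_y(u)\cdot\nabla u\bigr)\nu,
\]
and the density here is nonnegative by Fenchel's inequality. Let
$\delta$ be small, depending on $R$ and $A$. By \eqref{eq:qy},
\eqref{eq:A} and Lemma~\ref{lm:Z}(i), this density is at least $c$ at
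every $z\in A_{\omega,t}$ with $|u(z)-u(y)|\leq\delta$, provided that
$y\in A_{\omega,t}$. Hence $J\geq c\,((1_A\nu)^\sharp)^2$. The
function $(1_A\nu)^\sharp$ has integral $|A_{\omega,t}|$ and is
supported in $\T^n\times[a-\frac12,b+\frac12]$, where $\psi=1$. The
Cauchy--Schwarz inequality gives
\[
\cR(T)\geq\frac c{b-a+1}\int_0^T|A_{\omega,t}|^2\,dt.
\]
We insert this bound in \eqref{eq:path}, take expectations, and
average over dyadic scales as in Step~4. The result is
\[
\frac c{b-a+1}\,\E\int_0^T|A_{\omega,t}|^2\,dt\leq\E d_\eps(u_0,u_0)+\cE.
\]
The left-hand side is a fixed positive number, while the right-hand
side can be made arbitrarily small. This contradiction proves (3), and
with it the theorem.\hfill$\square$

\medskip

\noindent\emph{Remark.} Condition (d) holds if $\sigma$ is locally
$\alpha$-H\"older in $x$ and $\vartheta_R(\delta)=O(\delta^\beta)$
with $2\alpha\beta>1$: take $\delta=\eps^\theta$ with
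$1/\beta<\theta<2\alpha$. The modulus $\vartheta_R$ is easy to
estimate in the main examples.

Let $k(\xi,p)=K(\Sigma(\xi)p)$, with $K$ finite, convex and
nonnegative, and $K(0)=0$. By the formula for $h$ in the proof of
Lemma~\ref{lm:Z}, $Z(\xi,s)=\Sigma(\xi)^\top\{K^*\leq s\}$. By
\eqref{eq:q}, $\vartheta_R$ is then bounded by a multiple of the local
moduli of continuity of $f$ and $\Sigma$, whatever the growth of
$K$. If $k(\xi,p)=|p|^{r(\xi)}$ with $r>1$, then $Z(\xi,s)$ is the
ball of radius $r(r-1)^{1/r-1}s^{1-1/r}$, and the same bound holds
with $r$ in place of $\Sigma$.

For noise that is Lipschitz in $x$ it is therefore enough that $f$ and
$\Sigma$ (or $r$) be locally H\"older of order greater than
$1/2$. This is the threshold found in \cite{DHV} for quadratic $K$,
now valid for every convex $K$. For the porous medium equation a finer
argument in \cite{DGG} goes below this threshold. We do not know
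whether (d) can be dropped in general.

\end{document}
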